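\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\BP}{\mathbb P}
\newcommand{\BA}{\mathbb A}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CO}{\mathcal O}
\newcommand{\CU}{\mathcal U}
\newcommand{\CY}{\mathcal Y}
\newcommand{\CR}{\mathcal R}
\newcommand{\CN}{\mathcal N}
\newcommand{\CT}{\mathcal T}
\newcommand{\CZ}{\mathcal Z}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Pic}{Pic}

\title[Curves of Arbitrary Genus on del Pezzo Threefolds]{Moduli Space of Curves of Arbitrary Genus on Quartic and Quintic del Pezzo Threefolds}
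\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth del Pezzo threefold of degree $4$ or $5$ and let $C$ be a general curve of genus $g\ge1$. We prove that for $e\ge 2g+3$ the space of degree $e$ morphisms $C\to X$ has exactly two irreducible components. One generically parametrizes free birational maps and the other parametrizes covers of lines. The bound is optimal in every genus, and in genus one the result holds for every curve.
\end{abstract}
\maketitle

\section{Introduction}

Curves of large degree on a Fano variety are expected to move in very few families. For rational curves on del Pezzo threefolds this is well understood \cite{LT19}, and Feng and Okamura \cite{FO26} recently treated genus one curves on the del Pezzo threefolds of degree $4$ and $5$. In this paper we treat every genus on these threefolds, with the optimal bound on the degree.

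We work over $\mathbb C$. Throughout, $X\subset\BP^{d+1}$ is a smooth Fano threefold with $\Pic X=\BZ H$, $-K_X=2H$ and $d=H^3\in\{4,5\}$. Degrees are taken with respect to $H$. As in \cite{FO26}, a map $f\colon C\to X$ is \emph{free} if $f^*T_X$ is generically globally generated and $H^1(f^*T_X)=0$. The main theorem of \cite{FO26} says that $\Mor(E,X,e)$ has two components when $E$ is a general elliptic curve and $e\ge6$. We prove the following.

\begin{theorem}\label{thm:Mor}
Let $g\ge1$ and $e\ge 2g+3$. Let $C$ be a general curve of genus $g$, or an arbitrary elliptic curve if $g=1$. Then $\Mor(C,X,e)$ has exactly two irreducible components:
\begin{itemize}
\item one of the expected dimension $2e+3-3g$, whose general member is free and birational onto its image;
\item one of dimension $2e+3-g$, which parametrizes covers of lines.
\end{itemize}
For $e=2g+2$ this conclusion fails for every curve of genus $g$.
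\end{theorem}

We deduce this from a result on the union $\widetilde M_{g,0}(X,e)$ of the components of the Kontsevich space whose general member has smooth domain. Let $\CU\to X$ be the universal family of lines. We call a family of maps \emph{exceptional} if its general member lifts to $\CU$.

\begin{theorem}\label{thm:Kontsevich}
Let $g\ge1$ and $e\ge2g+3$. Then $\widetilde M_{g,0}(X,e)$ has exactly one non-exceptional component $\CR_{g,e}$. It has dimension $2e$, dominates $M_g$, and generically parametrizes free embeddings. The only other component that dominates $M_g$ is the family $\CN_{g,e}$ of covers of lines.
\end{theorem}

The proof is an induction on the genus. Its key step is the following degeneration result.

\begin{theorem}\label{thm:MBB}
Let $g\ge1$ and $e\ge2g+3$. Every non-exceptional component of $\widetilde M_{g,0}(X,e)$ contains
\begin{enumerate}
\item an immersion of a smooth genus $g$ curve into a smooth hyperplane section of $X$;
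\item the union of an immersed curve $C'$ of genus $g-1$ and a smooth conic, glued at two points, where $H^1(N_{C'}(-p-p'))=0$ for all $p,p'\in C'$ and the conic has $H^1(N)=0$.
\end{enumerate}
\end{theorem}

The difficulty in higher genus is that a degeneration may land in an obstructed locus. We avoid this by controlling the hyperplane section of the curve. Since $-K_X=2H$, the twisted normal bundle $N(-H)$ is its own Serre dual. This forces a curve with sufficiently general hyperplane section to be unobstructed, whatever its genus (Lemma \ref{lem:dual}).

\subsection{Geometric Manin's Conjecture}
The conjecture predicts that $\Mor(C,X,e)$ has exactly one Manin component for $e\gg0$, because $X$ has trivial Brauer group. On $X$ the Manin components are those whose general member does not lift to $\CU$ \cite[Section 3]{FO26}. So Theorem \ref{thm:Mor} proves this prediction for very general curves of every genus and for all elliptic curves.

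The generality of $C$ cannot be dropped from Theorem \ref{thm:Mor} when $g\ge4$ (Remark \ref{rem:sharp}). We do not determine the threshold for special curves of genus at least two, and we do not classify the components of degree $e\le 2g+2$.

\subsection{Previous works}
The closest results are \cite{FO26} and its predecessor \cite{Fen26} on cubic threefolds. In higher genus, \cite{JLR26} proves generic freeness on general hypersurfaces of index at least three above a quadratic bound, and \cite{Lia26} studies maps from general curves to quadrics. Theorem \ref{thm:Kontsevich} is an analogue of Ein's theorem on space curves \cite{Ein86}.

Specializing curves into a plane goes back to Severi. For rational curves on del Pezzo threefolds, specialization into hyperplane sections appears in \cite{Zah15}. We use the expanded degenerations of Li \cite{Li01}. Section \ref{sec:surface} follows the methods of Harris \cite{Har86}, Caporaso--Harris \cite{CH98}, Vakil \cite{Vak00a} and Tyomkin \cite{Tyo07}, and relies on a theorem of Testa \cite{Tes09}.

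\smallskip
\noindent\textbf{Leitfaden.}
Section \ref{sec:prelim} recalls known facts. Section \ref{sec:exc} treats exceptional components and shows that the others are generically unobstructed. Section \ref{sec:surface} studies curves on a hyperplane section, and Section \ref{sec:fall} specializes curves into one. Section \ref{sec:free} proves the main theorems for general curves. Section \ref{sec:ell} treats arbitrary elliptic curves.

\section{Preliminaries}\label{sec:prelim}

\subsection{Del Pezzo threefolds}
Let $\pi\colon\CU\to\Lambda$ be the universal line over the surface of lines, and let $\sigma$ be the Pl\"ucker class. A \emph{scroll} is a surface in $X$ that is the birational image of $\CU\times_\Lambda B$, where $B$ is the normalization of a curve in $\Lambda$. It has degree $\delta=\sigma\cdot B$. On $\CU\times_\Lambda B$ the class $K+2H$ is numerically $\delta+2g(B)-2$ times a fibre.

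\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item \textup{(\cite{Rei72,FN89}; see \cite[Sections 2.1, 3]{FO26})} If $d=4$, then $\Lambda$ is the Jacobian of a genus two curve and $\sigma\equiv4\Theta$. If $d=5$, then $\Lambda=\BP^2$ and $\sigma=\CO(5)$. We have $K_\CU+2H=\pi^*(K_\Lambda+\sigma)$, and every line has $H^1(N)=0$.
\item \textup{(\cite[Section 2.4]{FO26})} If a surface in $X$ has a resolution on which $K+H$ is not pseudo-effective, then it is a scroll.
\item \textup{(\cite{LT19,BLRT22}; see \cite[Section 2.4]{FO26})} Let $Y\to X$ be a generically finite map of degree at least two from a smooth projective threefold. If $K_Y+2H$ is not big, then the map factors rationally through $\CU$.
\item \textup{(\cite[Theorem 7.9]{LT19})} The integral rational curves of degree $e$ form one irreducible family $\CR_{0,e}$.
\item \textup{(\cite[Corollary 2.43]{San14}, \cite{Rei72})} Two general points $x,y\in X$ lie on one conic if $d=5$, and on two conics if $d=4$. In the second case, the conics span the two planes through $\overline{xy}$ in the quadric containing $X\cup\overline{xy}$.
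\end{enumerate}
\end{theorem}

By (1), scrolls have irrational base and degree at least $8$ when $d=4$. In (5), the double cover of $X\times X$ is given by the square root of $\prod_{i=1}^6b_i(x,y)$, where the $b_i$ are the bilinear forms of the singular quadrics containing $X$.

\subsection{Deformation of curves}\label{subsec:def}
A \emph{family of curves} is an irreducible subvariety of a Chow variety whose general member is integral. We identify an integral curve with its normalization map, so genus means geometric genus.

Let $f\colon C\to W$ be a birational map from a smooth curve of genus $g$ onto a curve in a smooth projective threefold. We write $N$ for its normal sheaf and $N'$ for $N$ modulo torsion. The following facts are standard.
\begin{itemize}
\item The deformations of $f$ have dimension at least $\chi(N)=-K_W\cdot C$, and they are unobstructed if $H^1(N)=0$.
\item If $H^1(N(-D))=0$ for a reduced divisor $D$, then evaluation at the points of $D$ is a smooth map.
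\item If $H^1(N(-p))=0$ for all $p$, then a general deformation misses a given curve and is transverse to a given smooth surface.
\item If $H^1(N(-p-p'))=0$ for all $p,p'$, then a general deformation is an embedding, with general tangent direction at a general point.
\item A stable map glued from two immersions along points $D$ is unobstructed if $H^1(N_1(-D))=H^1(N_2)=0$.
\end{itemize}

\begin{lemma}\label{lem:van}
Suppose that $H^0(N')\to N'|_D$ is onto for a reduced divisor $D$. If $\deg D\ge g+1$, then $H^1(N(-p))=0$ for all $p$. If $\deg D\ge g+2$, then $H^1(N(-p-p'))=0$ for all $p,p'$.
\end{lemma}

\begin{proof}
Every quotient line bundle of $N'$ has at least $\deg D$ independent sections. Since $h^0(K_C(p))=g$ and $h^0(K_C(p+p'))=g+1$, the claim follows from Serre duality.
\end{proof}

By generic smoothness, the hypothesis holds for the general member of a family through $\deg D$ general points of $W$, or of a surface transverse to the curve.

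\section{Exceptional components}\label{sec:exc}

We first show that a large family through few general points consists of curves on scrolls.

\begin{lemma}\label{lem:points}
Consider an $m$-dimensional family of curves of degree $e$ and genus $g$ on $X$ that passes through $q$, but not $q+1$, general points. Suppose that $m\ge 2q+2$ and $m-q\ge e+g$. Then the general member is a $k$-section of a scroll through $q$ general points, and
\begin{equation}\label{eq:scroll}
k\,(\delta+2g(B)-2)\le 2e-m+q+g-1 .
\end{equation}
In particular, the family is exceptional.
\end{lemma}

\begin{proof}
Take a general member $C$ and $q+1$ general points on it. The deformations of $C$ through any $q$ of these points have dimension $m-2q$ and do not dominate $X$, so they sweep out a surface. The deformations through all $q+1$ points have dimension $m-2q-1\ge1$, so they sweep out each of these surfaces. Hence the surface depends only on $C$.

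Each general point imposes one condition on the curves in this surface. So $C$ moves in dimension $m-q>g$ on a resolution $\Sigma$. The tangent space of this family injects into the sections of the torsion-free normal sheaf of $C$ in $\Sigma$ \cite[Section 2]{CH98}. That line bundle is therefore non-special, and
\[
-K_\Sigma\cdot C\ge m-q-g+1>e.
\]
Thus the surface is a scroll by Theorem \ref{thm:known}(2). Taking $\Sigma=\CU\times_\Lambda B$ gives \eqref{eq:scroll}.
\end{proof}

\begin{corollary}\label{cor:low}
A family of curves of degree $e$ and genus $g\le1$ on $X$ has dimension at most $2e$. If equality holds, then its general member has $H^1(N(-p))=0$ for all $p$.
\end{corollary}

\begin{proof}
If $m\ge2e$ and $q\le g$, then \eqref{eq:scroll} is impossible. So $q\ge g+1$ and Lemma \ref{lem:van} applies.
\end{proof}

\begin{lemma}\label{lem:fibres}
Let $M$ be a component of $\widetilde M_{g,0}(X,e)$, with $e\ge2$, whose general member is birational and has $H^1(N(-p))=0$ for all $p$. Then $M$ is not exceptional, and the evaluation map of its universal curve has irreducible general fibre.
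\end{lemma}

\begin{proof}
Suppose that the general member $C$ lifts to a smooth projective threefold $Y$ generically finite over $X$. The sections of $N$ generate $N$, and they all come from deformations in $Y$. Hence $Y\to X$ is \'etale along $C$, that is, $(K_Y+2H)\cdot C=0$.

For $Y=\CU$ this would make $C$ a line, so $M$ is not exceptional. Now let $Y$ be a resolution of the Stein factorization of the evaluation map. Then $K_Y+2H$ is not big, so $Y\to X$ is birational by Theorem \ref{thm:known}(3).
\end{proof}

\begin{prop}\label{prop:exc}
Let $g\ge1$ and $e\ge2g+3$, and let $M$ be a component of $\widetilde M_{g,0}(X,e)$.
\begin{enumerate}
\item If $M$ is not exceptional, then it passes through $e-g+1$ general points. Hence $\dim M=2e$, and its general member is an embedding with $H^1(N)=0$.
\item If $M$ is exceptional and dominates $M_g$, then it parametrizes covers of lines.
\end{enumerate}
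\end{prop}

\begin{proof}
Assume that $M$ does not parametrize covers of lines. We first show that its general member is birational. Suppose that it is an $r$-fold cover of a curve of degree $e'$ and genus $g'$, with $r,e'\ge2$. We claim that the images move in dimension at most $2e'$.

In case (2) we have $g'\le1$, so Corollary \ref{cor:low} applies. In case (1), Riemann--Hurwitz gives $e'\ge2g'-1$. By Lemma \ref{lem:points}, a larger non-exceptional family would pass through $g'+1$ general points. It would then be unobstructed, which is absurd. This proves the claim. Counting branch points now gives the contradiction
\[
\dim M\le 2e'+2r+2g-2\le e+2g+2<2e .
\]

Statement (1) now follows from Lemmas \ref{lem:points} and \ref{lem:van}.

In case (2), Lemmas \ref{lem:van} and \ref{lem:fibres} give $q\le g$. By Lemma \ref{lem:points}, the general curve lies on a scroll with $k(\delta+2g(B)-2)\le2g-1$. If $B$ is irrational, then $B=C$ or $g=1$, and both contradict this inequality. So $B$ is rational and $d=5$. The map $C\to\Lambda=\BP^2$ then has degree $n\ge k$ with $3n\le 5n-2k\le 2g-1$.

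By the Brill--Noether theorem, the image of this map is a line and $k\ge(g+2)/2$. Such scrolls form a two-dimensional family, so $q\le2$. Now \eqref{eq:scroll} gives $3k\le g+1$, a contradiction.
\end{proof}

\section{Curves on a hyperplane section}\label{sec:surface}

Let $S\in|H|$ be a smooth del Pezzo surface. Let $V_{\beta,\gamma}\subset|\beta|$ be the Severi variety of integral curves of class $\beta$ and genus $\gamma$. We use the following facts \cite{CH98,DS17}.
\begin{itemize}
\item Every component of $V_{\beta,\gamma}$ has dimension $H\cdot\beta+\gamma-1$.
\item Its general member is nodal. Unless it is a line, it meets any given curve transversally at smooth points.
\item The nodes of a nodal curve on $S$ can be smoothed independently.
\end{itemize}
Moreover, $V_{\beta,0}$ is irreducible or empty \cite{Tes09}.

A \emph{cubic class} $h$ is the pullback of $\CO(1)$ under a blow-down $S\to\BP^2$. In a suitable standard basis, a nef class is a non-negative integral combination of $h$, $h-E_1$, $2h-E_1-E_2$ and the classes $3h-E_1-\dots-E_i$ with $i\ge3$. Each of these, except $h$, is the conic class $h-E_1$ plus a sum of conic and cubic classes. So every nef class is a sum of conic and cubic classes, and a conic can be made to appear unless the class is $mh$.

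Smoothing a tree of such curves shows that $V_{\beta,0}\neq\emptyset$ for every nonzero nef $\beta$ that is not a proper multiple of a conic. With Testa's theorem we also obtain the following.

\begin{lemma}\label{lem:split}
Let $\beta$ be the class of an integral curve of degree at least $4$. Then the closure of $V_{\beta,0}$ contains $C'+G$, where $C'$ and $G$ are general integral rational curves in their classes. Here $G$ is a conic, unless $\beta=mh$, in which case $G\in|h|$. \qed
\end{lemma}

\begin{prop}\label{prop:drop}
Let $V$ be a component of $V_{\beta,\gamma}$ with $\gamma\ge1$.
\begin{enumerate}
\item The closure of $V$ contains $V_{\beta,0}$.
\item If $\beta\cdot\ell=0$ for a line $\ell$, then $V$ degenerates to a stable map $C'\cup\ell$ with one node, where $C'$ is general in a component of $V_{\beta-\ell,\gamma}$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: splitting off a line.} Fix any line $\ell$. The class $H-\ell$ is nef, has degree $2$ on $\ell$, and has degree $0$ only on the lines meeting $\ell$. The members of $V$ through $\beta\cdot\ell$ general points of $\ell$ move in dimension $n=(H-\ell)\cdot\beta+\gamma-1\ge1$. Imposing one more point of $\ell$ gives an $(n-1)$-dimensional family of limits, which contain $\ell$ with some multiplicity $\mu\ge1$.

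Let $f\colon Z\to S$ be a stable limit over a general such curve. Let $Z_i$ be the components that are neither contracted nor mapped to $\ell$, and let $\gamma_i$ be their genera. Let $\nu_i$ be the number of points at which $Z_i$ meets a non-contracted connected component of $f^{-1}(\ell)$. All other points of $Z_i$ over $\ell$ map to the fixed points. By \cite[Section 2]{CH98} or \cite[Section 3]{Vak00a}, $f(Z_i)$ moves in dimension at most
\[
d_i=(H-\ell)\cdot f_*Z_i+\gamma_i-1+\nu_i .
\]
The genus formula gives $\sum(\gamma_i-1+\nu_i)\le\gamma-1+\mu$. Hence $n-1\le\sum d_i\le n-\mu$.

So $\mu=1$ and equality holds throughout. Thus $Z$ consists of a tree mapping with degree one to $\ell$, and disjoint smooth curves $Z_i$ attached to it. If $f(Z_i)$ is not a line meeting $\ell$, then $f|_{Z_i}$ is birational and its $\nu_i$ attaching points move independently along $\ell$.

Suppose that a line $\ell'$ meeting $\ell$ occurs with multiplicity $\mu'$. The components over $\ell'$ lie in one connected component of $f^{-1}(\ell')$, which meets the rest of $Z$ only at one node on $\ell$. It contributes $1-\mu'$ to the intersection of a nearby integral curve with $\ell'$, so $\mu'\le1$. It follows that $f$ is finite and birational onto its image.

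If $\beta\cdot\ell=0$, then $(\beta-\ell)\cdot\ell=1$. So there is a single $Z_i$, with $\nu_i=1$, and (2) follows.

\emph{Step 2: lowering the genus.} We show by induction on the degree that the closure of $V$ contains a component of $V_{\beta,\gamma-1}$. Repeating this proves (1).

Finite birational stable maps with $j$ nodes move in dimension at most $\dim V-j$. On the other hand, each node of such a limit of $V$ persists along a divisor in the closure of $V$. So the general member of this divisor has just that node, and its components are general. If the node is non-separating, we are done.

Otherwise the divisor consists of unions $C_1\cup C_2$, with $g(C_1)\ge1$, say. By induction we can lower the genus of $C_1$ by one. The limit is a finite birational map with a non-separating node, and the previous case applies.
\end{proof}

\begin{prop}\label{prop:ample}
If $\beta$ is ample and $0\le\gamma\le p_a(\beta)$, then $V_{\beta,\gamma}$ is irreducible.
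\end{prop}

\begin{proof}
By Proposition \ref{prop:drop}, it suffices to show that the monodromy group $\Gamma(\beta)$ on the nodes of a general rational curve of class $\beta$ is the full symmetric group.

Attach a general conic or cubic $G$ at one point to a general rational curve $C'$ of class $\beta'$ and degree at least $4$. The union is a smooth point of the space of stable maps, so we may compute monodromy there. A general pencil in $|G|$ is simply branched on $C'$, because the normal bundle of $C'$ in $S$ has degree at least $2$. So moving $G$ permutes the other points of $C'\cap G$ arbitrarily and fixes the nodes of $C'$. Hence
\begin{equation}\label{eq:mon}
\Gamma(\beta'+G)\supset\Gamma(\beta')\times\mathrm{Sym}(\text{unglued points of }C'\cap G).
\end{equation}

Since $\beta-H$ is nef, we can write $\beta=H+G_1+\dots+G_n$ with conic and cubic classes $G_i$. We use induction on $n$. If $n=0$, there is only one node.

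Let $n=1$. Choose a conic class $F$ with $F=G_1$ if $G_1$ is a conic, and with $F\cdot G_1=1$ otherwise. Attach curves of classes $F$ and $G_1$ to a smooth curve of class $H-F$. If $G_1=F$, there are two unglued points, and exchanging the two conics swaps them. Otherwise there are three, one on each pair of components, and \eqref{eq:mon} gives two different transpositions.

Let $n\ge2$. Attach $G_1$ and $G_2$ to a general rational curve $C''$ of class $\beta-G_1-G_2$. Let $A_0$ be the set of nodes of $C''$, let $A_i$ be the set of unglued points of $C''\cap G_i$, and let $A_{12}=G_1\cap G_2$. The sets $A_0,A_1,A_2$ are nonempty. By induction and \eqref{eq:mon}, $\Gamma(\beta)$ contains the symmetric groups on $A_0\cup A_1$, $A_0\cup A_2$ and $A_2\cup A_{12}$. These generate the full group.
\end{proof}

\section{Specialization to a hyperplane section}\label{sec:fall}

In this section $g\ge1$, $e\ge2g+3$, and $M$ is a non-exceptional component of $\widetilde M_{g,0}(X,e)$. We fix a general hyperplane section $S=\{x_0=0\}$ and prove that $M$ contains a component of a Severi variety of $S$.

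\subsection{The set-up}
Let $\rho_\tau$ divide the coordinate $x_0$ by $\tau$. As $\tau\to0$, the threefold $\rho_\tau(X)$ tends to the cone $\widehat S$ over $S$. The blow-up of the vertex is a $\BP^1$-bundle $P\to S$. It has an exceptional section $S_0$ and a hyperplane section $S_\infty$. If $L$ is the pullback of $\CO_S(1)$, then
\[
H=S_\infty=S_0+L,\qquad T_{P/S}=\CO(S_0+S_\infty),\qquad -K_P=2H .
\]
The blow-up $\mathcal X$ of $X\times\BA^1$ along $S\times0$ has special fibre $X\cup P$, glued along $S=S_0$. Contracting $X$ gives the family $\rho_\tau(X)$.

Let $C_t\subset X$, $t\ne0$, be a one-parameter family of curves not contained in $S$. After base change it has an \emph{expanded limit}, which is a cycle in a chain $X\cup P\cup\dots\cup P$ with the following properties \cite{Li01}.
\begin{itemize}
\item No component lies in a double surface or in the last $S_\infty$.
\item Adjacent pieces cut the same zero-cycle on their common surface.
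\item Every copy of $P$ contains a component that is not a fibre.
\end{itemize}
The copies of $P$ correspond to the rates $\tau(t)\to0$ for which $\lim\rho_\tau(C_t)$ is not invariant under scaling. The last copy corresponds to the only such rate for which the limit has no component in $S$.

For a curve $T\subset P$ we write $a=L\cdot T$ and $k=S_0\cdot T$, and we denote its genus by $\gamma$. We call a smooth connected curve in $X$ \emph{interpolating} if $H^0(N(-H))=H^1(N(-H))=0$. If it has degree $b$ and is transverse to $S$, then its deformations are \'etale over $S^{(b)}$.

\begin{lemma}\label{lem:dual}
Let $\CY$ be a family of curves of degree $n$ in $X$ or $P$, whose general member is transverse to $S$ or $S_\infty$, respectively. Let $c$ be the codimension of the image of $\CY$ in $S^{(n)}$.
\begin{enumerate}
\item If $\CY$ lies in $X$ and $c=0$, then its general member is interpolating.
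\item Suppose that $\CY$ lies in $P$, is stable under scaling, and does not consist of fibres. Then $c\ge1$. If $c=1$ and $n\ge2$, then $\CY$ is dense in a component. Its general member $T$ is then smooth and transverse to $S_0$, and satisfies
\begin{equation}\label{eq:star}
T\to S\text{ is birational onto its image},\qquad k\le\gamma,\qquad H^1(N(-S_0-p))=0\text{ for general }p.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We use Hopf's inequality $h^0(\mathcal E\otimes A)\ge h^0(\mathcal E)+h^0(A)-1$. It holds for a vector bundle $\mathcal E$ and a line bundle $A$ that both have nonzero sections.

Let $D$ be the hyperplane section of a general member, and put $\mathcal E=N'^{\vee}\otimes K$. By Serre duality, the cokernel of $H^0(N')\to N'|_D$ has dimension $h^0(\mathcal E(H))-h^0(\mathcal E)$, and this is at most $c$. If $c=0$, or if $c=1$ and $n\ge2$, then $c<h^0(H)-1$. Hopf's inequality then forces $h^0(\mathcal E)=0$. Since $\chi(N(-H))=0$, we get
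\[
H^1(N)=0,\qquad h^0(N(-H))=h^1(N(-H))\le c .
\]
In case (1), $N$ therefore has no torsion. Also $H^1(N(-p-p'))=0$ for any two points with the same image, so the general member is embedded.

In case (2), the vertical tangent bundle gives an injection $\CO_T(S_0)\to N(-H)$, so $c\ge1$. Let $c=1$ and $n\ge2$. Then $N$ has no torsion and $h^0(\CO_T(S_0))=1$, so $k\le\gamma$. Scaling fixes $D$, so $\dim\CY\ge2n$ and $\CY$ is dense in a component.

We now have $\mathcal E=N(-2H)$. If $h^0(A)\ge2$, then Hopf's inequality gives $H^0(N(-H-A))=0$, and dually $H^1(N(A-H))=0$. The image of $T$ in $S$ is not a line, because $c<n$. So we may take $A=L-p$. This gives the vanishing in \eqref{eq:star} and the transversality to $S_0$.

We may also take $A=H-p-p'$ for distinct points with the same image in $S$. Thus the two-point evaluation is smooth at such pairs. A general $T$ therefore has finitely many such pairs, and none with the same image in $P$.
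\end{proof}

Curves of degree at most $e$ form a bounded family. So a general configuration of points of $S$ is not the hyperplane section of an integral curve in $P$ other than a fibre, and every integral curve in $X$ with this hyperplane section is interpolating.

\begin{definition}
A \emph{split curve} is a connected nodal curve $Y\cup T$ immersed in $X\cup P$, such that:
\begin{itemize}
\item $Y$ is a possibly empty disjoint union of interpolating curves transverse to $S$;
\item $T$ is smooth, is immersed in $P$ transversally to $S_0$, and has $H^1(N_T)=0$;
\item the points of $Y$ over $S$ are glued bijectively to the points of $T$ over $S_0$.
\end{itemize}
\end{definition}

The sequence $0\to N_Y(-S)\to N\to N_T\to0$ gives $H^1(N)=0$. So the space of maps to fibres of $\mathcal X$ is smooth over $\BA^1$ at a split curve. The split curve is therefore a limit from exactly one component of curves in $X$, and we say that it \emph{belongs} to that component. Every small deformation of $T$ extends uniquely to the split curve.

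\subsection{Producing split curves}

\begin{lemma}\label{lem:rec}
Let $C_t\subset X$ be smooth curves of genus at most $g$. Suppose that $\rho_{\tau(t)}(C_t)$ tends to the image in $\widehat S$ of a smooth curve $T\subset P$ transverse to $S_0$ and $S_\infty$. Suppose that $H^1(N_T)=0$ and that $T$ is not a union of fibres. Assume one of the following:
\begin{enumerate}
\item $T\cap S_0$ is a general configuration;
\item $T$ is connected, and every set of at most $g+2$ points of $T\cap S_0$ is general.
\end{enumerate}
Then $C_t$ tends to a split curve $Y\cup T$.
\end{lemma}

\begin{proof}
The curve $T$ is the last piece of the expanded limit. The preceding piece has reduced hyperplane section $T\cap S_0$, so it is reduced. If $T$ is connected, then any one or two components of this piece meet $T$ in at most $g+2$ points, since otherwise the limit would have more than $g$ independent loops. So in both cases these points are general.

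By Lemma \ref{lem:dual}(2), the preceding piece does not lie in a copy of $P$, so it lies in $X$. Its components are interpolating by Lemma \ref{lem:dual}(1). Any two of them vary independently, so they are disjoint. The limit cycle is thus smooth apart from its nodes on $S_0$, and hence it is also the flat limit.
\end{proof}

Let $\CY$ be a component of interpolating curves of degree $b\le e$ and genus at most $g$. Choose a component of the space of its members with ordered hyperplane section. Let $\widetilde\CY$ be the normalization of $S^b$ in the function field of this component. The map from $\widetilde\CY$ to the Chow variety is regular in codimension one. A \emph{falling point} is a point at which the cycle has a component in $S$, called a \emph{fallen curve}.

\begin{lemma}\label{lem:fall}
After removing a closed subset of codimension two, $\widetilde\CY$ is smooth, the falling points form a divisor, and the following hold.
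\begin{enumerate}
\item Along any arc of interpolating curves approaching a falling point, the limit is a split curve $Y'\cup T'$. Exactly one component $T_1'$ of $T'$ is not a fibre. It is a line if $b=1$, and it satisfies \eqref{eq:star} otherwise.
\item Let $G\subset S$ be a general conic or cubic, and let $y_2,\dots,y_b$ be general points. Every component $B$ of the preimage of $G\times\{(y_2,\dots,y_b)\}$ contains a falling point. The class $H$ lies in the span of $G$ and the fallen curves along $B$.
\item If $b\ge2$, then $B$ contains a falling point at which $T_1'$ passes through $y_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that the $b$ points are distinct, and we consider the last piece of the expanded limit. By Lemma \ref{lem:dual}(2), each component that is not a fibre imposes a condition on its own points. So outside codimension two there is exactly one such component, and it is general in a family with $c=1$.

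If it has degree one, then it misses $S_0$, so $b=1$ by connectedness. It is then a line with $N=\CO(1)\oplus\CO(-1)$. Otherwise it satisfies \eqref{eq:star}, so it meets $S_0$ in general points. The fibres are general and independent of it. Now apply Lemma \ref{lem:rec}(1).

(2) The complete curve $B$ avoids any given subset of codimension two. The cycles over $B$ sweep out a surface in $X$. Its intersection with $S$ has class a positive multiple of $H$, and is supported on $G$ and the fallen curves. Since $G$ is not proportional to $H$, there is a fallen curve.

(3) Consider the normalized universal curve over the normalization of $B$. The preimage of $S$ in it is big and nef, hence connected. It contains the disjoint sections through $y_1,\dots,y_b$. At a point of $B$ that is not falling, or at which $y_2$ lies on a fibre of $T'$, the branch through $y_2$ remains transverse to $S$. If this happened everywhere, then the section through $y_2$ would be a connected component of the preimage of $S$, which is impossible.
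\end{proof}

\begin{lemma}\label{lem:merge}
Consider an arc of split curves $Y\cup T$ belonging to $M$. Suppose that one component $Y_1$ of $Y$ approaches a falling point, with limit $Y'\cup T'$, while $T$ and the other components keep their defining properties in the limit. Let $D_1\subset T$ be the points glued to $Y_1$, and assume that $H^1(N_T(-D_1))=0$ in the limit. Then there is a split curve $Y''\cup T''$ belonging to $M$ in which $T''$ is a smoothing of the union of $T$, $T'$ and some fibres.
\end{lemma}

\begin{proof}
Use the standard family over $\BA^2$ with central fibre $X\cup P\cup P$ \cite{Li01}. The parameter $t_1$ smooths the first double surface and $t_2$ smooths the second. Place the arc over the axis $t_2=0$.

Its limit $Z$ consists of $Y'\cup T'$ in $X\cup P$, the other components of $Y$ extended by fibres, and $T$ in the last copy of $P$. The curve $Y'\cup T'$ has $H^1(N)=0$. Attaching $T$ preserves this vanishing by assumption, and so does attaching the fibres and the interpolating curves. Hence the space of maps is smooth over $\BA^2$ at $Z$.

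Deform $Z$ along the axis $t_1=0$. The same argument shows that the part of $Z$ in $P\cup P$ has $H^1(N)=0$, so its smoothing $T''$ does too. We obtain a split curve, and it belongs to $M$ because $Z$ lies on a single component.
\end{proof}

Suppose in this lemma that $T$ has only one component that is not a fibre, and that it meets $T_1'$ in $j\ge1$ points. Then $T''$ also has only one such component, with invariants
\begin{equation}\label{eq:inv}
a''=a+a'>a,\qquad \gamma''=\gamma+\gamma'+j-1,\qquad k''=k+k'-j .
\end{equation}
If the two old components project birationally onto distinct curves in $S$, then the new one projects birationally too, since its image cycle has a reduced limit.

\subsection{Specializing the whole curve}
Let $T\subset P$ be a connected curve of degree $e$ and genus $\gamma\le g$ that projects birationally onto $C_1\subset S$. It is determined by $C_1$, the divisor $D_0=T\cap S_0$, and a section of $L(D_0)$. This line bundle has degree $e>2\gamma$, so $C_1$ and $D_0$ deform freely. Thus for a general deformation of $T$,
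\begin{equation}\label{eq:free}
C_1\text{ is general in a Severi component }V\text{ of dimension }a+\gamma-1,\text{ and }D_0\text{ is general on }C_1 .
\end{equation}

\begin{prop}\label{prop:one}
There is a split curve $Y\cup T$ belonging to $M$ such that $T$ is connected, projects birationally, and has $a+\gamma-1\ge g+3$.
\end{prop}

\begin{proof}
Let $c$ be the codimension of the image of $M$ in $S^{(e)}$.

\smallskip\noindent\textbf{Case (a): $c=0$.} By Lemmas \ref{lem:dual} and \ref{lem:fall}, some split curve belonging to $M$ has exactly one component $T_1\subset T$ that is not a fibre, and $T_1$ satisfies \eqref{eq:star}. Choose such a split curve with $a$ maximal. By \eqref{eq:star}, we may assume that $T\cap S_0$ is general.

Suppose that $T$ contains a fibre. By connectedness, some component $Y_1$ of $Y$ meets a fibre at a point $y_1$ and meets $T_1$ at a point $y_2$. Move that fibre along a general conic. By Lemma \ref{lem:fall}(3), $Y_1$ reaches a falling point at which $T_1'$ passes through $y_2$. By \eqref{eq:star}, the projection of $T_1$ moves while $T_1\cap S_0$ stays fixed. So we may assume that it differs from the projection of $T_1'$.

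Now apply Lemma \ref{lem:merge}. The new component projects birationally, and $k''\le\gamma''$ by \eqref{eq:inv}. The vanishing in \eqref{eq:star} holds on the union in $P\cup P$, by restricting to its two pieces, and hence on the smoothing. This contradicts the maximality of $a$.

So $T=T_1$, and $a+\gamma-1\ge a+k-1=e-1\ge g+3$.

\smallskip\noindent\textbf{Case (b): $c\ge1$.} Let $C\in M$ be general and put $D=C\cap S$. By the uniform position principle, there is an integer $n_0<e$ such that a subset of $D$ is general in $S$ exactly when it has at most $n_0$ points.

We claim that $n_0\ge e-g$. Otherwise, by Serre duality, for each set $J\subset D$ of $g$ points there is a nonzero $\varphi_J\in H^0(N(-H))$ vanishing on $J$. If $J$ and $J'$ differ in one point, then $\varphi_J\wedge\varphi_{J'}\in H^0(K_C)$ has $2g$ zeros, so it vanishes. Hence all the $\varphi_J$ lie in one line subbundle $A\subset N(-H)$.

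No nonzero section of $A$ vanishes on all of $D$, because $H^0(N(-2H))=H^1(N)^\vee=0$. But some section vanishes on any $g$ points of $D$. So $h^0(A)\ge g+1$, and therefore $\deg A\ge2g$. The quotient $N/A(H)$ then has degree at most $e-2$, so it has at most $e-g-1$ independent sections. This contradicts Proposition \ref{prop:exc}(1) and proves the claim.

The members of $M$ with hyperplane section $D$ move in dimension $c$. Take the closure of the set of pairs $(\rho_\tau(C),\tau)$ for these members. Its fibre over $\tau=0$ has pure dimension $c$ and contains the cone over $D$. Letting $D$ vary, we obtain a $2e$-dimensional irreducible family of limit cycles in $\widehat S$ with the same general hyperplane sections as $M$.

Let $T_1,\dots,T_r\subset P$ be the components of a general such cycle. They are not all fibres, since $c\ge1$. If $T_i$ is not a fibre, then it contains more than $n_0\ge g+3$ points of $D$ by Lemma \ref{lem:dual}(2). So it has $H^1(N(-p-p'))=0$ for all $p,p'$ by Lemma \ref{lem:van}. Hence every $T_i$ moves in dimension at most $2\deg T_i$.

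The total dimension is $2e$, so the $T_i$ are general and vary independently. If $r\ge2$, take $n_0$ points of $D$ on a component that is not a fibre, and one point on another component. These $n_0+1$ points are general, which is impossible. So $r=1$.

The curve $T=T_1$ is then smooth, transverse to $S_0$, and birational onto its image in $S$. That image passes through $g+3$ general points, so $a+\gamma-1\ge g+3$. By \eqref{eq:free}, Lemma \ref{lem:rec}(2) applies.
\end{proof}

\begin{theorem}\label{thm:fall}
The component $M$ contains a component of $V_{\beta,g}$ for some class $\beta$ on $S$.
\end{theorem}

\begin{proof}
Choose a split curve as in Proposition \ref{prop:one} with $a$ maximal, and make it general as in \eqref{eq:free}. If $Y$ is empty, then $\gamma=g$, and the projection $\mathcal X\to X$ shows that $V\subset M$.

Suppose instead that $Y$ has a component $Y_1$ of degree $b$. Comparing genera gives
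\begin{equation}\label{eq:b}
\gamma+g(Y_1)+b-1\le g,\qquad\text{and hence}\qquad a\ge b+3+g(Y_1).
\end{equation}
Let $\widetilde\CY\to S^b$ be the cover associated with $Y_1$. Let $I\subset\overline V\times S^b$ be the irreducible variety of curves with $b$ points on them. Our split curves determine a component $\widetilde I$ of $I\times_{S^b}\widetilde\CY$, which is finite and surjective over $I$.

\emph{Step 1: a falling point over a reducible curve.} By Proposition \ref{prop:drop}, $\overline V$ contains $C'+G$ as in Lemma \ref{lem:split}. By \eqref{eq:b}, the curve $C'$ moves in dimension at least $b-1$. So general points $y_2,\dots,y_b\in C'$ are general in $S$. Let $y_1$ run along $G$. By Lemma \ref{lem:fall}(2), we reach a point $z\in\widetilde I$ lying over a falling point.

We can arrange that $y_1\notin C'$ at $z$. The finitely many falling points depend only on $G$ and $y_2,\dots,y_b$. So this is clear if $C'$ still moves when $y_2,\dots,y_b$ are fixed.

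Otherwise $\beta=mh$, $G\in|h|$ and $Y_1$ is rational. By Lemma \ref{lem:fall}(2), we may choose $z$ so that the class of the fallen curve is not a multiple of $h$. Since $k'\le\gamma'=0$, the whole of $Y_1$ falls. The fallen curve is thus one of the finitely many rational curves of degree $b$ through $y_2,\dots,y_b$, and it contains $y_1$. It differs from $C'$, and the general curve $G$ avoids their intersection. So again $y_1\notin C'$.

\emph{Step 2: a falling point over a general curve.} Near $z$, the falling points define a Cartier divisor on $\widetilde I$. The point $z$ is isolated in the fibre of this divisor over $(C'+G,y_2,\dots,y_b)$. So the divisor dominates $V$. We obtain a point of $\widetilde I$ lying over a falling point, at which $C_1\in V$ is general and $D_1=y_1+\dots+y_b$ consists of distinct smooth points.

\emph{Step 3: merging.} Complete $D_1$ to $D_0$ by general points, and choose a general section of $L(D_0)$. This gives a curve $T$. By \eqref{eq:b}, each other component of $Y$ has at most $g+1\le\dim V$ attaching points, so these points are general in $S$.

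The space $\CT$ of such curves $T$, with $D_0$ ordered, is flat over $I$ with irreducible fibres. Our split curves form a dense open subset of a finite cover of $\CT$, and this cover surjects onto $\CT\times_I\widetilde I$. So there is an arc of split curves belonging to $M$ along which $Y_1$ falls and the other pieces do not degenerate.

The bundle $N_T(-D_1)$ is an extension of $N_{C_1/S}(-D_1)$ by $L(2D_0-D_1)$. Both have degree greater than $2\gamma-2$, since $a>b$. So Lemma \ref{lem:merge} applies. The fallen curve has degree at most $b<a$, so it differs from $C_1$. By \eqref{eq:inv}, we obtain a split curve as in Proposition \ref{prop:one} with larger $a$, a contradiction.
\end{proof}

\section{Free components}\label{sec:free}

\subsection{Movable Bend-and-Break}
For an immersed curve $C'\to S$, the normal bundle in $X$ is an extension of $\CO(H)$ by $K_{C'}(H)$. Hence
\begin{equation}\label{eq:un}
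H^1(N_{C'}(-p-p'))=0\text{ for all }p,p'\qquad\text{if }\deg C'\ge2g(C')+1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:MBB}]
Statement (1) is Theorem \ref{thm:fall}. To prove (2), choose a component $V\subset V_{\beta,g}$ contained in $M$ with $\beta^2$ maximal.

We claim that $\beta$ is ample, or that $g=1$ and $\beta=H+\ell$ for a line $\ell$. Suppose that $\beta\cdot\ell=0$, and put $\beta'=\beta-\ell$. By Proposition \ref{prop:drop}(2), $M$ contains $C'\cup\ell$ with $C'\in V_{\beta',g}$.

By \eqref{eq:un} and Lemma \ref{lem:fibres}, the pointed deformations of $C'$ in $X$ are smooth over $X$ with irreducible general fibre. Their fibre product with $\CU$ is therefore irreducible, and it parametrizes unobstructed stable maps. So $M$ contains $C'\cup\ell'$ for every line $\ell'\subset S$ meeting $C'$, together with its smoothings in $S$.

Since $(\beta'+\ell')^2=\beta^2+2(\beta'\cdot\ell'-1)$, maximality gives $\beta'\cdot\ell'\le1$ for all lines. So $H-\beta'$ is nef. By the Hodge index theorem, a curve of positive genus on $S$ has degree at least $d$. Hence $\beta'=H$, which proves the claim.

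In both cases $V=V_{\beta,g}$ is irreducible, by Proposition \ref{prop:ample} or because it is open in $|\beta|$. Next we find a conic class $F$ with $V_{\beta-F,0}\ne\emptyset$, $(\beta-F)\cdot F\ge2$ and $p_a(\beta-F)\ge g-1$. Note that $g-1\le(e-5)/2$. There are three cases.
\begin{itemize}
\item If $\beta=H+\ell$, take $F$ with $F\cdot\ell=0$.
\item If $\beta=H+F+\eta$ with $\eta$ nef, then $p_a(H+\eta)\ge1+\frac12H\cdot\eta=(e-d)/2\ge g-1$.
\item If $\beta=H+mh$ with $m\ge0$, take $F$ with $F\cdot h=1$. Then $p_a(\beta-F)=(m^2+m)/2\ge\lfloor3m/2\rfloor\ge g-1$.
\end{itemize}
Take a general $C'\in V_{\beta-F,g-1}$ and glue a general conic of class $F$ to it at two points. This stable map smooths into $V_{\beta,g}=V$, so it lies in $M$. The vanishing statements follow from \eqref{eq:un}.
\end{proof}

\subsection{Proof of Main Theorems}
We first construct a distinguished component $M_C\subset\Mor(C,X,e)$ for every curve $C$ of genus $g$.

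A general conic has $N=\CO(1)^2$. Consider the maps of degree $g+1$ from $C$ onto such a conic, given by non-special line bundles. They form an irreducible family of dimension $g+7$, and $f^*T_X$ is globally generated with $H^1=0$. Attach a free curve in $\CR_{0,e-2g-2}$ at one point.

By Lemma \ref{lem:fibres} applied to conics, these unions form an irreducible family. They have $H^1(f^*T_X)=0$, so they are smooth points of the space of stable maps to $C\times X$, and they can be smoothed. Their smoothings lie in a single component $M_C$. Its general member is free and is not a cover of a line. By construction, $M_C$ is invariant under automorphisms of $C$ and under monodromy in families of curves.

\begin{proof}[Proof of Theorem \ref{thm:Kontsevich}]
Since $e>2g$, the covers of lines by a fixed curve form an irreducible family of dimension $2e+3-g$. At a cover of a general line this number equals $h^0(f^*T_X)$. So they form a component of $\Mor(C,X,e)$, and they give the component $\CN_{g,e}$ as $C$ varies.

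The maps in $M_C$ deform with $C$. By Proposition \ref{prop:exc}, they lie in a non-exceptional component with the stated properties. It remains to prove uniqueness. We use induction on $g$, starting from Theorem \ref{thm:known}(4).

Let $\mathcal A$ be the space of immersed curves in $\CR_{g-1,e-2}$ with two distinct marked points and $H^1(N(-p-p'))=0$. Let $\mathcal Q$ be the space of smooth conics with $H^1(N)=0$ and two distinct marked points. The points of $\mathcal B=\mathcal A\times_{X\times X}\mathcal Q$ give unobstructed stable maps of genus $g$. By Theorem \ref{thm:MBB}, Lemma \ref{lem:fibres} and induction, every non-exceptional component contains such a map. So it suffices to show that $\mathcal B$ is irreducible.

The map $\mathcal A\to X\times X$ is smooth, and $\mathcal Q$ is irreducible and generically finite over $X\times X$. Hence every component of $\mathcal B$ dominates $\mathcal A$. If $d=5$, we are done by Theorem \ref{thm:known}(5).

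If $d=4$, we must show that $\prod b_i(x,y)$ does not become a square on $\mathcal A$. By smoothness, it is enough that $b_1$ vanishes somewhere on $\mathcal A$. A general member $f$ has general tangent direction at a general point $p$. So the hyperplane $b_1(f(p),\cdot)=0$ has contact of order exactly two at $p$. Since $e-2\ge3$, it meets the curve at another point $p'$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Mor} for general $C$]
Let $\mathcal H$ be the Hilbert scheme of smooth non-degenerate curves of genus $g$ and degree $2g+1$ in $\BP^{g+1}$. It is smooth with irreducible fibres over the moduli stack of curves. By Theorem \ref{thm:Kontsevich}, the relative morphism space over $\mathcal H$ has exactly two dominant components, which come from $\CN_{g,e}$ and $\CR_{g,e}$.

The first has irreducible fibres. Monodromy acts transitively on the components of a general fibre of the second, and it fixes $M_C$. So this fibre is $M_C$.

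For $e=2g+2$ and any $C$, the covers of conics constructed above are free and move in dimension $g+7=2e+3-3g$. They therefore form a component whose members are neither birational nor covers of lines.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $C$ be hyperelliptic of genus $g\ge4$, and let $e$ be even with $2g+4\le e\le3g$. The double covers of rational curves of degree $e/2$ move in dimension $e+3\ge2e+3-3g$. So the conclusion of Theorem \ref{thm:Mor} fails for $C$.
\end{remark}

\section{Arbitrary elliptic curves}\label{sec:ell}

Fix any elliptic curve $E$. We first bound the non-free locus.

\begin{lemma}\label{lem:ell}
Consider a family of curves of degree $n$ on $X$, with normalization $E$ and of dimension $m\ge\max\{2n-2,n+3\}$. Then it passes through three general points, and its general member is free. In particular, $m\le2n-1$.
\end{lemma}

\begin{proof}
For a genus one curve, the left side of \eqref{eq:scroll} is at least $5$. So Lemma \ref{lem:points} gives the three general points.

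Suppose that the general member has $H^1(f^*T_X)\neq0$. Then there is a nonzero map $\omega\colon f^*T_X\to\CO_E$. Fix a general point $x\in X$ and consider the members with $f(0)=x$. For a first-order deformation $\xi$ of such a map, the function $\omega(\xi)$ is constant and vanishes at $0$. So the graphs of these maps sweep out only a threefold in $E\times X$. Let $Y$ be a resolution of it.

The graphs pass through two general points of $Y$, so they are unobstructed in $Y$ by Lemma \ref{lem:van}. Hence $-K_Y\cdot E\ge m-2>n$, and $K_Y+H$ is not pseudo-effective. The threefold $Y$ fibres over a curve of positive genus. By weak positivity \cite[Theorem 4.13]{Cam04}, $K+H$ is not pseudo-effective on the general fibre either.

So the fibres map to scrolls, and the general member of our family lifts to $\CU$. The lifts pass through three general points of $\CU$. This gives $m\le-K_\CU\cdot E\le2n-4$, a contradiction.
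\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Mor} for $E$]
Let $e\ge5$. By Corollary \ref{cor:low}, multiple covers of curves other than lines have dimension at most $e+4<2e$ in $\Mor(E,X,e)$. So every component, except that of the covers of lines, is generically birational. It is generically free by Lemma \ref{lem:ell}, so it lies in $\CR_{1,e}$.

Let $\CZ$ be the normalization of the image of $\CR_{1,e}$ in the Chow variety. The curves with a given general $j$-invariant form an irreducible divisor in $\CZ$. Let $\CZ_E$ be the limit of these divisors as $j\to j(E)$. It contains the images of all the birational components. It is connected in codimension one, because it is a limit of irreducible projective varieties.

We show that $\CZ_E$ is unibranch at the general point of each subvariety of dimension $2e-2$. Then $\CZ_E$ is irreducible, so the birational components differ by automorphisms of $E$. They therefore all equal $M_E$.

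Such a general point comes from a stable map $f$ whose domain contains $E$. Let its image have $s$ components, of total reduced degree $e_0$. List the components so that each meets an earlier one. By Corollary \ref{cor:low}, the image moves in dimension at most
\begin{equation}\label{eq:count}
2e_0-(s-1).
\end{equation}
Hence $e_0=e$ and $s\le3$.

\smallskip\noindent\textbf{Case (a): $E$ is not contracted.} Its image has degree $n\ge4$, because $X$ is cut out by quadrics and contains no plane. By Lemma \ref{lem:ell}, this image moves in dimension at most $2n-1$. So $s\le2$, and $f|_E$ is free by the same lemma.

If $s=2$, then the rational component is general in its component. Otherwise it would vary independently of $f(E)$, whereas a general $f(E)$ misses a given curve. So $H^1(f^*T_X)=0$. Near $f$, the space of stable maps is then isomorphic to $\CZ$, and the locus with the $j$-invariant of $E$ is smooth.

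\smallskip\noindent\textbf{Case (b): $E$ is contracted.} Since $f$ is smoothable, the derivatives of the branches attached to the contracted genus one subcurve are linearly dependent \cite[Lemma 5.9]{Vak00b}. So one component is ramified, or two are tangent, or three pass through a point.

By Lemma \ref{lem:points}, a family of rational curves of degree $n\ge3$ and dimension at least $2n-2$ passes through two general points. Its general member is therefore very free. Among very free curves, ramification has codimension two, and tangency to a given curve has codimension three. Since $e\ge5$, this excludes $s=2$.

If $s=3$, then \eqref{eq:count} is attained and each component is general. Each component is then immersed and free, and it is very free unless it is a line. Passing through a given point has codimension two, so this case is excluded as well.

Thus $s=1$, and the image is a very free rational curve with a ramification point. Its normalization map factors through the cuspidal cubic $y^2=x^3$, on which the pullback of $T_X$ has $H^1=0$. So the space of maps from the cubics $y^2=x^3+ux+v$ is smooth over the $(u,v)$-plane at this point. Its map to $\CZ$ is equidimensional, hence open.

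Locally, $\CZ_E$ is the image of the part lying over the closure of the curve $\{j(u,v)=j(E)\}$. This curve is unibranch at the origin, so $\CZ_E$ is unibranch at our point.
\end{proof}

\end{document}
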